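# Critical exponents of the degenerate Hubbard model in arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive optimal bounds on the critical exponents of the SU($N$) degenerate Hubbard model for arbitrary repulsion, density and external fields. The exponent of the Fermi-point singularity in the $s$-th most populated band is shown to fill exactly the interval $0<\alpha_s<\frac12\min(s,N-1)$. Optimal upper bounds follow for the density and pair correlations. For fields that leave part of the symmetry unbroken we obtain bounds which contain the known zero-field one as a special case. The proofs use positivity properties of the nested integral equations and an exact sum rule for the dressed charge matrix. They apply equally to the $N$-component $\delta$-function Fermi gas.

## 1 Introduction

In a one-dimensional metal the jump of the momentum distribution at the Fermi point is replaced by a power law $|k-k_F|^\alpha$ with a parameter-dependent exponent [1]. For models solved by a nested Bethe Ansatz, this exponent and those of the other correlation functions are fixed by the dressed charge matrix [2–4]. Frahm and Schadschneider [5] derived this matrix for the SU($N$), or degenerate, Hubbard model. For vanishing fields they reduced it to a single number and found

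$$0<\alpha<\tfrac12\left(1-\tfrac1N\right)^2,\qquad 2<\theta<2N. \tag{1}$$

Here $\theta$ is the exponent of the density oscillations with wave number $2\pi n_c$, and $n_c$ is the total density. Corresponding zero-field results exist for the multicomponent $t$–$J$ model and the $\delta$-function gas [6,7].

Fields that lift the degeneracy couple all modes, and one has to solve $N$ integral equations on $N$ different intervals. In [5] this was done at strong coupling, for small fields and at saturation. For $N=2$ there are expansions in limiting cases and numerical solutions [8–10]. Bounds valid for all parameters have been proved for the scalar dressed charge of the XXZ chain [11]. We know of no such bounds on the exponents of the SU($N$) model in a field.

In this paper we remove the restrictions on coupling and fields. With the bands labelled by decreasing density, we show that the Fermi-point exponents obey

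$$0<\alpha_s<\tfrac12\min(s,N-1),\qquad s=1,\dots,N, \tag{2}$$

and that every value in this interval occurs. Thus the majority band has $\alpha_1<\frac12$ for every $N$. For $N\ge4$, on the other hand, the fields can push the exponents of the minority bands above 1, which is impossible at zero field.

Section 2 recalls the integral equations and the conformal formula for the exponents. We take both from [5], and everything else is derived from them. Section 3 contains the positivity properties and the sum rule. In Section 4 we prove (2) and the bounds on the other exponents for generic fields. Section 5 treats fields with a residual symmetry. Technical proofs are collected in the Appendix.

## 2 The Bethe-Ansatz equations and the dressed charge matrix

The states on a ring of length $L$ are described by momenta $k_j$ and $N-1$ sets of rapidities $x^{(r)}_\alpha$, measured in units of the repulsion $u>0$. With $x^{(0)}_j=\sin k_j/u$ and $b_n(x)=(x+in)/(x-in)$, they satisfy

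$$e^{ik_jL}=\prod_\beta b_1(x^{(0)}_j-x^{(1)}_\beta),\qquad \prod_{\beta\ne\alpha}b_2(x^{(r)}_\alpha-x^{(r)}_\beta)=\prod_{t=r\pm1}\prod_\beta b_1(x^{(r)}_\alpha-x^{(t)}_\beta). \tag{3}$$

The bare energies are $\mu+h_1-2\cos k$ on level 0 and $h_{r+1}-h_r$ on level $r$, where $h_1\le\dots\le h_N$ are the fields.

For $N=2$ these equations solve the Hubbard chain. For $N>2$ they do not diagonalize its plain SU($N$) generalization [12], and we regard the lattice model as defined by (3). Replacing $\sin k/u$ by $2k/c$ gives the exact solution of the $N$-component Fermi gas with $\delta$-repulsion $c$ [13]. Its dressed charge equations are the same, so all bounds below hold for that gas too.

We consider metallic ground states with $N\ge2$ occupied bands. The roots of level $r$ fill an interval $I_r=[-\Lambda_r,\Lambda_r]$, with $\Lambda_0=\sin k_0/u$. For $r\ge1$ the boundary $\Lambda_r$ is finite if $h_r<h_{r+1}$ and infinite otherwise. For a vector function $F=(F_0,\dots,F_{N-1})$, "on $I$" means that $F_r$ is considered on $I_r$. Values at $\Lambda_r$ are limits from inside.

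Let $P$ be convolution with $K_1$, where $K_n(x)=n/[\pi(n^2+x^2)]$. Then $P^n$ has kernel $K_n$. The integral equations are governed by the operator

$$(AF)_0=F_0-PF_1,\qquad (AF)_r=(1+P^2)F_r-PF_{r-1}-PF_{r+1}, \tag{4}$$

with $F_N=0$. It factorizes as $A=B^TB$, where $(BF)_r=F_r-PF_{r+1}$. Since $B$ has a bounded inverse, $A$ is bounded below on $L^2$ by a positive constant. So is its restriction $A_J$ to any block $J$ of consecutive levels. Hence $A_JF=h$ on $I$ has a unique solution for bounded $h$ and bounded prescribed values of $F$ off $I$. On constant vectors $A$ acts as a matrix $\bar A$, with $(\bar A^{-1})_{rt}=N-\max(r,t)$.

For a constant vector $d$, the dressed charge $\xi[d]$ and the matrix $Z$ are defined by

$$A\xi=d\ \text{ on }I,\qquad \xi=0\ \text{ off }I,\qquad (Z^Td)_r=\xi_r(\Lambda_r). \tag{5}$$

(The factor $\cos k$ in the first dressed charge equation of the preprint of [5] must be omitted; compare Eq. (13) of [10].) Rescaling each $I_r$ to $[-1,1]$ shows that $Z$ is continuous in $\Lambda\in[0,\infty)^N$, with $Z=1$ at $\Lambda=0$.

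According to [5], a primary field with quantum numbers $(\Delta\mathbf M,\mathbf D)$ contributes to an equal-time correlation function a term with decay exponent

$$\tfrac12|Z^{-1}\Delta\mathbf M|^2+2|Z^T\mathbf D|^2 \tag{6}$$

and wave number $2\pi\sum_rD_r(n_{r+1}+\dots+n_N)$. For band $s$ we introduce

$$a=e_0+\dots+e_{s-1},\qquad g=\bar Aa=e_{s-1}-e_s,\qquad y=Z^{-1}a,\qquad z=Z^Tg, \tag{7}$$

where $e_r$ are the unit vectors and $e_N=0$. Note that $y\cdot z=a\cdot g=1$. With $k_{F,s}=\pi n_s$, we study the following terms.

| Correlation function | Wave number | $(\Delta\mathbf M,\mathbf D)$ | Decay exponent |
|---|---|---|---|
| field, band $s$ | $k_{F,s}$ | $(a,g/2)$ | $1+\alpha_s$, with $\alpha_s=\frac12\lVert y-z\rVert^2$ |
| density | $2k_{F,s}$ | $(0,g)$ | $\beta_s=2\lVert z\rVert^2$ |
| pair, within band $s$ | $0$ | $(2a,0)$ | $\gamma_s=2\lVert y\rVert^2$ |
| density | $2\pi n_c$ | $(0,e_0)$ | $\theta=2\lVert Z^Te_0\rVert^2$ |

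All vector norms are Euclidean. The first term produces the singularity $|k-k_{F,s}|^{\alpha_s}$ of the momentum distribution.

## 3 Positivity and a sum rule

We need three properties of $A_J$, which are proved in the Appendix. The first two hold in two versions: for general functions with inequalities on the whole line, and for odd functions with inequalities on $x>0$.

Call a bounded source $h$ *admissible* if $h\ge0$ and $\tilde h\ge0$, where $\tilde h_0=h_0$ and $\tilde h_r=(1+P^2)^{-1}h_r$ for $r\ge1$. The operator $S=P(1+P^2)^{-1}$ has the positive kernel $1/(4\cosh\frac{\pi x}2)$ of mass $\frac12$. Therefore $Pf$ is admissible whenever $f\ge0$.

**(I)** Let $F=0$ off $I$ and $A_JF=h$ on $I$, with $h$ admissible. Then the continuation $X=h-(A_J-1)F$, which equals $F$ on $I$, is nonnegative. If one component of $\tilde h$ is strictly positive, so are all components of $X$.

**(II)** Let $F$ be bounded, with $F\ge0$ off $I$ and $A_JF\ge0$ on $I$. Then $PF_r\ge0$ for all $r\in J$. The inequality is strict unless $F$ vanishes almost everywhere off $I$.

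**(III)** Let $F$ be odd, with $F=a\operatorname{sgn}x$ off $I$ for any constant vector $a$, and let $A_JF=h$ on $I$ with $h$ smooth. If $\xi$ solves (5) for $A_J$, then

$$\sum_{r\in J}\bigl(a_r-F_r(\Lambda_r)\bigr)\,\xi_r(\Lambda_r)=a\cdot d-\tfrac12\int\xi\cdot h'\,dx. \tag{8}$$

Statement (I) extends to nested equations the resolvent argument of Yang and Yang [14]; see also [11,15]. For $h=0$, Eq. (8) shows that $Z$ is invertible and expresses $Z^{-1}$ through an odd solution. That case is a form of the known identity for the dressed phase [16,17].

To derive the sum rule we use the part of the dressed charge that lies outside the Fermi seas, $\eta=d-A\xi[d]$. It vanishes on $I$, equals the continuation of $\xi$ off $I$, and tends to $d$ at infinity. From $A^{-1}=B^{-1}(B^T)^{-1}$ we get $A^{-1}=1+\Gamma$, where $\Gamma$ has the kernel

$$\Gamma_{rt}(x)=\sum_{j=\max(r,t)}^{N-1}K_{2j-r-t}(x),\qquad K_0\equiv0. \tag{9}$$

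Every entry is even, nonnegative and nonincreasing for $x>0$.

Off $I$ we have $\eta+\Gamma\eta=\bar A^{-1}d$. Differentiate this equation, multiply by $\eta$, integrate over $0<x<\ell$, and let $\ell\to\infty$. The local term gives $\frac12|d|^2-\frac12|Z^Td|^2$. Because $\eta$ is even, the other term is

$$\int_0^\ell dx\int_0^\infty dx'\,\eta(x)^T\bigl[\Gamma'(x-x')+\Gamma'(x+x')\bigr]\eta(x').$$

In the part containing $\Gamma'(x-x')$, the region $x'<\ell$ drops out by antisymmetry. The region $x'>\ell$ tends to $\frac12d^T(\bar A^{-1}-1)d$ by dominated convergence. We obtain

$$|Z^Td|^2=d^T\bar A^{-1}d-2\int_0^\infty\!\!\int_0^\infty\eta(x)^T\,|\Gamma'(x+x')|\,\eta(x')\,dx\,dx', \tag{10}$$

with the modulus taken entrywise. The derivation remains valid if some $\Lambda_r$ vanish.

The first term in (10) is the free-fermion value. For $d=e_t$, statement (I) gives $\eta>0$ off $I$, and hence

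$$Z_{tr}>0,\qquad \sum_rZ_{tr}^2<N-t. \tag{11}$$

For a one-component model the last inequality becomes an equality. Moreover $Z_{00}=1+P\xi_1(\Lambda_0)>1$. Thus the range $2<\theta<2N$ of (1) persists in arbitrary fields, and $\beta_N<2$.

## 4 Critical exponents for generic fields

Let all $\Lambda_r$ be positive and finite, and fix $s$. Put $\sigma^+=1$ and $\sigma^-=\operatorname{sgn}x$, and define an even and an odd function by

$$AF^\pm=0\ \text{ on }I,\qquad F^\pm=a\,\sigma^\pm\ \text{ off }I.$$

Then $F^+=a-\xi[g]$. Using (8) for $F^-$, we have

$$z_r=a_r-F^+_r(\Lambda_r),\qquad y_r=a_r-F^-_r(\Lambda_r). \tag{12}$$

Below, inequalities between functions refer to $x>0$. We drop the superscript when treating both parities together. We split the levels into a lower block $\mathcal L=\{0,\dots,s-1\}$ and an upper block $\mathcal U=\{s,\dots,N-1\}$, and write $m=N-s+1$.

**(i) All components of $F^\pm$ lie between 0 and 1.** Let $G_r=\sigma-F_r$. On $I$,

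$$(AG)_0=(1-P)\sigma,\qquad (AG)_r=(1-P)^2\sigma+\delta_{r,N-1}P\sigma\quad(r\ge1). \tag{13}$$

These sources are admissible. For $\sigma^+$ this is clear, because $(1-P)\sigma^+=0$. For $\sigma^-$ it follows from

$$(1-P)\sigma^-=\tfrac2\pi\arctan\tfrac1x,\qquad (1-P)^2\sigma^-=\tfrac2\pi\left(2\arctan\tfrac1x-\arctan\tfrac2x\right)>0,$$

together with $(1+P^2)^{-1}(1-P)^2\sigma^-=(1-2S)\sigma^-\ge0$. Applying (II) to $F$ and to $G$ gives

$$0<PF_r\le1. \tag{14}$$

Now set $\varphi_r=F_r-PF_{r+1}$ and $\varphi_{-1}=0$. On $I_r$ the equation $AF=0$ reads $\varphi_r=P\varphi_{r-1}$. Off $I_r$, for $r<s$, we have $\varphi_r=1-PF_{r+1}\ge0$. Upward induction gives $\varphi_r\ge0$, and hence $F_r\ge0$, on $\mathcal L$.

Similarly set $\psi_r=PF_{r-1}-F_r$ for $s\le r\le N$. On $I_r$ the equation reads $\psi_r=P\psi_{r+1}$. Off $I_r$, and everywhere for $r=N$, we have $\psi_r=PF_{r-1}\ge0$. Downward induction gives $F_r\le PF_{r-1}\le1$ on $\mathcal U$.

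The two remaining inequalities follow from (I). On $\mathcal U$ the function $F$ vanishes off $I$ and has the admissible source $PF_{s-1}\,e_s$, so $F\ge0$ there. On $\mathcal L$ the function $G$ vanishes off $I$. Its source is $(1-P)\sigma$ on level 0 and $(1-P)^2\sigma$ on the other levels, plus $P(\sigma-F_s)\,e_{s-1}$. This is admissible, so $F\le1$ there.

**(ii) The lower block.** Since $F_0=PF_1$ on $I_0$, step (i) and (14) give

$$0\le y_r,z_r\le1\quad(r<s),\qquad y_0,z_0<1. \tag{15}$$

The source of $G^+$ on $\mathcal L$ is smaller than $e_{s-1}$ by the admissible term $PF_s^+e_{s-1}$. By (I), $G^+$ is therefore bounded by the dressed charge $\xi[e_{s-1}]$ of the $s$-component model. Eq. (11) for that model yields

$$\sum_{r<s}z_r^2\le1. \tag{16}$$

**(iii) The upper block.** This step is empty for $s=N$. Let $W^\pm$ vanish off $I$ and solve $A_{\mathcal U}W^\pm=P\sigma^\pm e_s$ on $I$, and put $w_r^\pm=W_r^\pm(\Lambda_r)$. The differences $W^\pm-F^\pm$ and $W^+-W^-$ have admissible sources, so

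$$0\le-z_r\le w_r^+,\qquad 0\le-y_r\le w_r^-\le w_r^+\qquad(r\ge s). \tag{17}$$

The induction for $\psi_r$ also shows that $W^+\le1$.

Reversing the order of the levels, $r\to N-r$, turns $\mathcal U$ into the spin levels of the $m$-component model with $\Lambda_0=0$. In that model $W^+$ is the dressed charge $\xi[e_{m-1}]$, and $\eta_0=PW^+_{N-1}$. The sum rule (10) becomes

$$|w^+|^2+\bigl(PW_{N-1}^+(0)\bigr)^2=1-2\iint\eta^T|\Gamma'|\,\eta, \tag{18}$$

with $\eta\ge0$. Next, (8) with $a=0$ and $h'=2K_1e_s$ gives $w^+\cdot w^-=PW^+_s(0)$. The constant vector $W_r^\infty=(N-r)/m$ solves $A_{\mathcal U}W^\infty=e_s$. Applying (II) to $W^\infty-W^+$ gives $PW_s^+\le1-1/m$. Altogether,

$$|w^+|^2<1,\qquad |w^-|^2\le w^+\cdot w^-\le1-\tfrac1m. \tag{19}$$

We also need the limit $\Lambda_s,\dots,\Lambda_{N-1}\to\infty$. We have $W^+=W^\infty-A_{\mathcal U}^{-1}\eta$, where $\eta$ is bounded and vanishes on $I$. By Wiener's lemma $A^{-1}_{\mathcal U}-1$ has an integrable kernel, so $W^+\to W^\infty$ locally uniformly. In (18) only $\eta_0\to1/m$ survives, and $2\iint|\Gamma_{00}'|=m-1$. Hence

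$$|w^+|^2\to1-\tfrac1m,\qquad w^+\cdot w^-\to1-\tfrac1m,\qquad |w^+-w^-|^2\le|w^+|^2-w^+\cdot w^-\to0. \tag{20}$$

The first two limits agree with the zero-field Wiener–Hopf values of [5].

**(iv) The exponents.** By (15) and (17), $y_r$ and $z_r$ never have opposite signs. Therefore $y_r^2-y_rz_r+z_r^2\le\max(y_r^2,z_r^2)$. Using $y\cdot z=1$, we find

$$2\alpha_s=\sum_r\left(y_r^2-y_rz_r+z_r^2\right)-1\le\sum_{r<s}\max(y_r^2,z_r^2)+|w^+|^2-1. \tag{21}$$

By (15) the last sum is smaller than $s$. The term $|w^+|^2$ is smaller than 1 for $s<N$ and is absent for $s=N$. This proves the upper bound in (2).

For the lower bound, note that $F^++F^-$ is nonnegative off $I$ on the whole line. Then (II) gives

$$y_0-z_0=P(F_1^++F_1^-)(-\Lambda_0)>0,$$

so $\alpha_s>0$. The bounds on $|z|^2$ and $|y|^2$ follow directly from (11), (15)–(17) and (19). We arrive at the main result:

$$\boxed{\begin{aligned}&0<\alpha_s<\tfrac12\min(s,N-1),\qquad &&2<\theta<2N,\\ &\beta_s<4\ \ (s<N),\quad\beta_N<2,\qquad &&\gamma_s<2(s+1)-\frac{2}{N-s+1}.\end{aligned}} \tag{22}$$

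**(v) None of these bounds can be improved.** The Appendix shows that every $\Lambda\in(0,\infty)^N$ belongs to a ground state of the integral equations with $n_c<1$. It therefore suffices to examine three limits.

First let $\Lambda\to0$. Then $y\to a$ and $z\to g$. The exponents $\alpha_s$ and $\beta_s$ tend to their upper bounds, and $\theta\to2$.

Next let $\Lambda_{\min}=\min_r\Lambda_r\to\infty$. By step (i), $\eta$ is bounded uniformly in $\Lambda$ for each of the $N$ vectors $g$, and these form a basis. Since $\Gamma'(x)=O(x^{-3})$, Eq. (10) gives $ZZ^T=\bar A^{-1}+O(1/\Lambda_{\min})$. Thus $\alpha_s\to0$ and $\theta\to2N$. By continuity, $\alpha_s$ and $\theta$ take every value in their intervals.

Finally let $\Lambda_0,\dots,\Lambda_{s-1}\to0$. On $I_r$ the function $F^-_r$ is odd and has a uniformly bounded derivative. Hence

$$y_r=1-O(\Lambda_r)\qquad(r<s), \tag{23}$$

while $F^-\to W^-$ on $\mathcal U$. So $|y|^2\to s+|w^-|^2$. By (20) this approaches $s+1-1/m$ as the remaining boundaries grow, which is the bound on $\gamma_s$.

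In the first and third limits $u$ can be held fixed. The upper bounds on $\alpha_s$, $\beta_s$ and $\gamma_s$ are therefore optimal at every value of the repulsion.

Eq. (22) has two physical consequences. For $s\le2$, and for all bands if $N\le3$, the Fermi-point singularity has infinite slope whatever the fields. For $N\ge4$ and $s\ge3$ there is an open region of parameters with $\alpha_s>1$, where this singularity leaves the slope finite. Secondly, the $2k_F$ density oscillations of the least populated band always decay more slowly than those of free fermions.

## 5 Fields with residual symmetry

Suppose now that the fields take only $p$ distinct values, with multiplicities $m_1,\dots,m_p$ in increasing order of the field. The boundaries of the $p$ levels $t_j=m_1+\dots+m_{j-1}$ are finite. The exponents are obtained by sending all other $\Lambda_r$ to infinity, and the bounds below hold for every limit point. By symmetry the bands of multiplet $j$ share one exponent $\alpha^{(j)}$, which we compute for $s=t_j+1$.

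We use one further fact from the Appendix.

**(IV)** Let $J$ be a block of levels whose boundaries tend to infinity. Let $F=0$ off $I$ and $A_JF=h$ on $I$. Suppose that each $h_r$ is a sum of a fixed number of terms $(1-P)^2\sigma$ and $Pf$, where $|f|\le1$ and $f$ is supported in a fixed bounded interval. Then $F_r(\Lambda_r)\to0$.

This applies to $G^\pm$ on each block between two consecutive finite levels $t_i<t_{i+1}\le s-1$. On such blocks $y_r,z_r\to0$. Only $j$ terms of the last sum in (21) survive, so $\alpha^{(j)}\le j/2$.

For the last multiplet we can say more. Here $m=m_p$, and all boundaries in $\mathcal U$ tend to infinity. The differences $W^\pm-F^\pm$ have the sources $PG^\pm_{s-1}e_s$, so (IV) applies to them. With (20), both $y$ and $z$ equal $-w^++o(1)$ on $\mathcal U$.

Let $\bar y,\bar z\in[0,1]^p$ collect the components of $y,z$ on the finite levels. Then

$$\bar y\cdot\bar z\to\tfrac1m,\qquad 2\alpha^{(p)}=|\bar y|^2+|\bar z|^2-\tfrac2m+o(1).$$

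Put $\kappa=\min_i\bar y_i$ and $\tau=|\bar z|$, so that $\tau\le1$ by (16). We have $|\bar y|^2\le p-1+\kappa^2$ and $\bar y\cdot\bar z\ge\kappa\tau$. Since $\kappa^2+\tau^2\le1+\kappa^2\tau^2$, it follows that $|\bar y|^2+|\bar z|^2\le p+(\bar y\cdot\bar z)^2$. Hence

$$\alpha^{(j)}\le\frac j2\quad(j<p),\qquad \alpha^{(p)}\le\frac{p-1}2+\frac12\left(1-\frac1{m_p}\right)^2. \tag{24}$$

The second bound is optimal. To see this, let the finite boundaries tend to zero. By (23), $\bar y\to(1,\dots,1)$. On the levels $r\le s-2$ the source of $G^+$ is $PG^+_{s-1}e_{s-2}$, which is $O(\Lambda_{s-1})$ in both the $L^2$ and the supremum norm. So $z_r=O(\Lambda_{s-1})$ there. Both estimates are uniform in the other boundaries. It follows that $\bar z\to(0,\dots,0,1/m_p)$, which gives equality. We do not claim that the first bound in (24) is optimal for every pattern of multiplicities.

For $p=1$, Eq. (24) is the zero-field upper bound in (1). For $p=N$ it reproduces the upper bounds in (2). The case $p=2$ describes $N_+$ bands of spin-up and $N_-$ bands of spin-down electrons in a magnetic field, which was considered at strong coupling in [5]. For all couplings and fields below saturation we find

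$$\alpha_\uparrow\le\tfrac12,\qquad \alpha_\downarrow\le\tfrac12+\tfrac12\left(1-\tfrac1{N_-}\right)^2<1.$$

## Appendix

**Proof of (I).** Let $\chi_r$ be the indicator function of $I_r$, so that $F_r=\chi_rX_r$. For $r\ge1$, add $P^2X_r$ to both sides of the definition of $X_r$ and invert $1+P^2$. This gives $X=\tilde h+TX$, where

$$(TX)_0=P\chi_1X_1,\qquad (TX)_r=PS(1-\chi_r)X_r+S(\chi_{r-1}X_{r-1}+\chi_{r+1}X_{r+1}).$$

Levels outside $J$ are omitted. All kernels of $T$ are positive.

Give level 0 the weight $\omega_0=N^2/2$ and level $r\ge1$ the weight $\omega_r=N^2-r^2$. Under $T$, a unit mass on level $r\ge1$ produces weighted mass at most $\omega_r-1$ if it lies in $I_r$, and $\omega_r/2$ otherwise. A unit mass on level 0 produces at most $\omega_0-\frac12$. Hence $T$ is a strict contraction in the weighted $L^1$ norm.

Since $h\ge0$, the negative part $X_-$ of $X$ is bounded by $|(A_J-1)F|$ and is integrable. Since $\tilde h\ge0$, it satisfies $X_-\le TX_-$. Therefore $X_-=0$. Strict positivity spreads from one level to its neighbours through $T$.

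For odd functions we work on $x>0$. There $P$ and $S$ have kernels of the form $k(x-x')-k(x+x')$. These are positive and have no larger mass than $k$, so the same argument applies.

**Proof of (II).** Let $\rho$ vanish off $I$ and solve $A_J\rho=h$ on $I$, with $h=K_1(\cdot-x)e_r$. By (I) its continuation $X$ is strictly positive, and $A_J\rho=h-(1-\chi)X$ on the whole line. Since $A_J$ is symmetric,

$$PF_r(x)=\int h\cdot F=\int\rho\cdot A_JF+\int(1-\chi)X\cdot F\ge0.$$

The last integral is positive unless $F$ vanishes off $I$. In the odd case use $h=[K_1(\cdot-x)-K_1(\cdot+x)]e_r$.

**Proof of (III).** Put $j_r=a_r-F_r(\Lambda_r)$. As a distribution, $F_r'=f_r+j_r(\delta_{\Lambda_r}+\delta_{-\Lambda_r})$, where $f$ is supported on $I$ and $\int f=2(a-j)$. On $I$ we have $f+(A_J-1)F'=h'$. Integrate this against $\xi$ and use $(A_J-1)\xi=d-\xi$ on $I$. The result is

$$\int\xi\cdot h'=2d\cdot(a-j)+2\sum_rj_r\bigl(d_r-\xi_r(\Lambda_r)\bigr),$$

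which is (8).

**Proof of (IV).** The sources range over a precompact subset of $L^2$ and decay uniformly at infinity. In the inner product defined by $A_J$, the function $F$ is the orthogonal projection of $A_J^{-1}h$ onto $L^2(I)$. Hence $F-A_J^{-1}h\to0$ in $L^2$, uniformly in $h$. The operator $A_J-1$ maps $L^2$ boundedly into the continuous functions vanishing at infinity. Therefore both terms of $F=h-(A_J-1)F$ tend to zero at $x=\Lambda_r$.

**Realization of given boundaries.** Fix $\Lambda\in(0,\infty)^N$, choose a small $k_0>0$, and set $u=\sin k_0/\Lambda_0$. On $I$ the densities and dressed energies satisfy

$$A\rho=\frac{u\,e_0}{2\pi\sqrt{1-u^2x^2}},\qquad A\varepsilon=d-2\sqrt{1-u^2x^2}\,e_0,\qquad d=(\mu+h_1,\,h_2-h_1,\dots,h_N-h_{N-1}).$$

When applying (I), we continue the level-0 sources beyond $I_0$ as bounded functions of the same parity that are positive for $x>0$.

By (I), $\rho>0$. Step (i) gives $\xi[e_0]\le N$, because $e_0$ is the sum of the $N$ vectors $g$. Comparing $\rho$ with $\xi[e_0]$ yields $n_c\le(N/\pi)\tan k_0$, which is below 1 for small $k_0$. Integrating the equation for level $s\ge1$ over the line shows that $n_s-n_{s+1}$ is the integral of the continued density off $I_s$, and so is positive.

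Since $Z$ is invertible, the conditions $\varepsilon_r(\Lambda_r)=0$ determine $d$ uniquely. They also remove the boundary terms on differentiation. Thus $\varepsilon'$ solves the same equation with an odd admissible source on level 0. By (I), each continued $\varepsilon_r$ with $r\ge1$ increases on $x>0$. It is therefore negative inside $I_r$ and positive outside, and $h_{r+1}-h_r=\varepsilon_r(\infty)>0$.

The charge energy $\varepsilon_c(k)=d_0-2\cos k+(P\varepsilon_1)(\sin k/u)$ likewise increases on $[0,\pi/2]$. For $k>\pi/2$ we have

$$\varepsilon_c(k)=\varepsilon_c(\pi-k)+4|\cos k|.$$

On $I_0$ the square root equals $1+O(k_0^2)$. By Section 4, $\xi$ and $Z^{-1}$ are bounded uniformly in $\Lambda$. Hence $\varepsilon_c=O(k_0^2)$ on $[-k_0,k_0]$, uniformly in $\Lambda$. For $k_0$ below a constant depending only on $N$, it follows that $\varepsilon_c>0$ throughout $k_0<|k|\le\pi$. The prescribed intervals are then exactly the Fermi seas for these values of $u$, $\mu$ and the fields.
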